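\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hgt}{\operatorname{ht}}

\title{The 1/3--2/3 Conjecture for Posets of Height Three\\ and for Posets of Width at Least 1000}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n$-element poset $P$, let $\delta(P)$ be the largest value of $\min(\PP(x\prec y),\PP(y\prec x))$ over pairs of elements, where $\prec$ is a uniformly random linear extension. The 1/3--2/3 Conjecture asserts that $\delta(P)\ge1/3$ unless $P$ is a chain. We prove it for posets of height three (Theorem~\ref{thm:three}), extending the 1992 theorem of Trotter, Gehrlein and Fishburn for height two. More generally, we prove it whenever the height is at most $1+2n/15$ (Theorem~\ref{thm:height}). We also prove it for every poset of width $w\ge1000$, and show that $\delta(P)\ge1/e-85/w$ always (Theorem~\ref{thm:width}).
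\end{abstract}

\section{Introduction}

Throughout, $P$ is a poset with $n$ elements, $e(P)$ is its number of linear extensions, and $\prec$ is a uniformly random extension. The \emph{height} $\hgt(P)$ and the \emph{width} $w(P)$ are the largest sizes of a chain and of an antichain. Put
\[
 \delta(P)=\max_{x\ne y}\min\bigl(\PP(x\prec y),\PP(y\prec x)\bigr).
\]

The central problem about $\delta$ is the 1/3--2/3 Conjecture of Kislitsyn~\cite{Kis}, Fredman and Linial~\cite{Lin}: every finite poset other than a chain has $\delta(P)\ge1/3$. Kahn and Saks~\cite{KS} proved $\delta(P)\ge3/11$, and Brightwell, Felsner and Trotter~\cite{BFT} raised this to $(5-\sqrt5)/10$. Aires, Chan, Pak and Panova~\cite{ACPP} recently improved the latter by a small constant. The conjecture is known for width two~\cite{Lin}, height two~\cite{TGF} and semiorders~\cite{Bri}, among other classes. Exhaustive computation has confirmed it for $n\le11$~\cite{Pec} and then for $n\le14$~\cite{Gup}.

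A second line of work shows that sufficiently wide posets are well balanced. Building on Friedman~\cite{Fri}, Aires and Kahn~\cite{AK} obtained $\delta(P)\ge1/e-o(1)$ when $\hgt(P)=o(n)$ or $w(P)=\omega(\sqrt n)$. Aires~\cite{Air} then proved the Kahn--Saks Conjecture that $\delta(P)\to1/2$ as $w(P)\to\oo$, with an error term involving five iterated logarithms. Thus counterexamples to the 1/3--2/3 Conjecture have bounded width (see also~\cite{ACPP}), and there are only finitely many of each height. These asymptotic statements do not by themselves settle any further height.

We do not prove the conjecture in full. Our first result settles the next height.

\begin{theorem}\label{thm:three}
If $P$ has height at most three and is not a chain, then $\delta(P)\ge1/3$.
\end{theorem}

It comes from the following statement, which applies at every height.

\begin{theorem}\label{thm:height}
If $n\ge12$ and $\hgt(P)\le1+2n/15$, then $\delta(P)\ge1/3$.
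\end{theorem}

To deduce Theorem~\ref{thm:three}, use Theorem~\ref{thm:height} for $n\ge15$ and Gupta's verification~\cite{Gup} for $n\le14$. This is our only appeal to a computer result.

Our second result gives an explicit width beyond which the conjecture holds, together with a polynomial rate of approach to $1/e$. We know of no earlier threshold of comparable size.

\begin{theorem}\label{thm:width}
If $w(P)\ge1000$ then $\delta(P)\ge1/3$. Moreover, every poset with $n\ge2$ satisfies
\[
 \delta(P)\ge\frac1e-\frac{85}{w(P)}.
\]
\end{theorem}

In fact a single element is enough to force these conclusions. For $x\in P$, write $P-x$ for the induced subposet on the other elements, and define the \emph{flow} of $x$ by
\[
 \varphi_x=\frac{e(P-x)}{e(P)}.
\]
Thus $1/\varphi_x$ is the average number of ways to insert $x$ into an extension of $P-x$.

\begin{theorem}\label{thm:flow}
Let $n\ge2$ and $z\in P$. Then $\delta(P)\ge1/e-85\varphi_z$. If $\varphi_z\le1/1000$, then $\delta(P)\ge1/3$.
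\end{theorem}

By \eqref{eq:antichain} below, some element has flow at most $1/w(P)$, so Theorem~\ref{thm:flow} implies Theorem~\ref{thm:width}.

Both proofs use the fact that, in a poorly balanced poset, an element of small flow has average height far from that of every other element. The plan of summing gaps between consecutive average heights goes back to~\cite{KS}. The idea that freedom of movement forces such gaps is from~\cite{AK}, where freedom is measured by window lengths. We use flows instead, since they bound point probabilities and can be combined directly with the Kahn--Saks inequalities. This is done in Section~\ref{sec:gaps}, and Theorem~\ref{thm:height} follows in Section~\ref{sec:height}.

A large antichain may be a tiny part of $P$, so Theorem~\ref{thm:flow} needs a local argument. In~\cite{Air} this is supplied by Haqi's ideal inequality~\cite{Haq} and Koml\'os selection. In Section~\ref{sec:neighbors} we prove a local form of Haqi's inequality, concerning the two neighbors of one element in a random extension. It yields Theorem~\ref{thm:flow} in Section~\ref{sec:flow}, with no selection argument.

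Theorem~\ref{thm:height} reduces the next height to the following question.

\begin{question}[Height four]
Does $\delta(P)\ge1/3$ hold for all posets of height four with $15\le n\le22$?
\end{question}

\section{Common Tools}\label{sec:tools}

Let $f:P\to[n]$ be the order-preserving bijection corresponding to $\prec$, and let $h(x)=\EE f(x)$ be the \emph{average height} of $x$. Given distinct $x,y$, we write, for $k\ge1$,
\[
 a_k=\PP(f(y)-f(x)=k),\qquad b_k=\PP(f(x)-f(y)=k).
\]
An extension is determined by its restriction to $P-x$ together with either $f(x)$ or $f(y)-f(x)$. The same holds with $x$ and $y$ exchanged. Hence
\begin{equation}\label{eq:cap}
 \PP(f(x)=k)\le\varphi_x,\qquad a_k,\,b_k\le\min(\varphi_x,\varphi_y).
\end{equation}
If $X$ takes positive integer values, each with probability at most $\varphi$, then $\PP(X>j)\ge1-j\varphi$. Summing over $j\le2$ and over $j\le3$ gives
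\begin{equation}\label{eq:mean}
 \EE X\ge3-3\varphi,\qquad \EE X\ge4-6\varphi.
\end{equation}

We use three known inequalities. The first is due to Edelman, Hibi and Stanley~\cite{EHS}: for every antichain $A$,
\begin{equation}\label{eq:antichain}
 \sum_{x\in A}\varphi_x\le1.
\end{equation}

The second is due to Kahn and Saks~\cite{KS}. If $x,y$ are incomparable, then
\begin{equation}\label{eq:KS}
 a_1=b_1>0,\qquad a_2+b_2\le a_1+b_1,
\end{equation}
and the sequences $(a_k)_{k\ge1}$ and $(b_k)_{k\ge1}$ are log-concave with no internal zeros.

The third is Fishburn's inequality~\cite{Fis}, which we need only in the weak form
\[
 e(F_1\cup F_2)\,e(F_1\cap F_2)\ge e(F_1)\,e(F_2)
\]
for filters (up-sets) $F_1,F_2$ of $P$, where $e(\varnothing)=1$. For a filter $F$ and $v\in\min(F)$, let $r_F(v)=e(F-v)/e(F)$. This is the probability that a uniform extension of $F$ begins with $v$. Taking $F_1=F-v$ and $F_2=F'$ shows that, for filters $F'\subseteq F$,
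\begin{equation}\label{eq:monotone}
 r_F(v)\le r_{F'}(v)\qquad(v\in F'\cap\min(F)).
\end{equation}

We also need a continuous version of $f$, similar to the order-polytope coordinates of~\cite{AK,Air}. Let $E_1,\dots,E_n$ be independent exponential variables of mean one, independent of $f$, and put
\[
 Z_x=E_1+\dots+E_{f(x)}.
\]
The vector $Z$ has density $\exp(-\max_xz_x)/e(P)$ on the convex cone of nonnegative order-preserving vectors. This density is log-concave. Therefore $V=Z_y-Z_x$ has a log-concave density $g$, and its distribution function and survival function are log-concave as well (see~\cite{LV}). We have
\[
 \EE V=h(y)-h(x),\qquad \PP(V<0)=\PP(y\prec x).
\]
For $v>0$, conditioning on $f$ gives
\[
 g(v)=\sum_{k\ge1}a_k\frac{v^{k-1}e^{-v}}{(k-1)!},
\]
and the same formula with $b_k$ gives $g(-v)$. By \eqref{eq:cap},
\begin{equation}\label{eq:density}
 \|g\|_\infty\le\min(\varphi_x,\varphi_y),\qquad g(0+)=a_1.
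\end{equation}
If $x,y$ are incomparable, then $g$ is continuous and positive at $0$, by \eqref{eq:KS}.

Finally, every variable with a log-concave density satisfies $\PP(V\ge\EE V)\ge1/e$ \cite[Lemma~5.4]{LV}. So $h(x)\le h(y)$ implies $\PP(x\prec y)\ge1/e$. Consequently, if $\delta(P)<1/e$, then all average heights are distinct and
\begin{equation}\label{eq:order}
 h(x)<h(y)\quad\Longrightarrow\quad\PP(y\prec x)\le\delta(P).
\end{equation}

\section{Gaps between average heights}\label{sec:gaps}

In this section $x,y$ are distinct elements, and
\[
 \Delta=h(y)-h(x),\qquad q=\PP(y\prec x),\qquad \varphi=\min(\varphi_x,\varphi_y).
\]
The first lemma is designed for flows near $1/6$, and the second for small flows.

\begin{lemma}\label{lem:discrete}
If $q\le1/3$, then $\Delta\ge7/5-3\varphi$.
\end{lemma}

\begin{proof}
Put $D=f(y)-f(x)$, so that $\Delta=\EE D$. If $q=0$, then $D\ge1$, and \eqref{eq:cap} and \eqref{eq:mean} give $\Delta\ge3-3\varphi$. Otherwise $x,y$ are incomparable. Put
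\[
 \varepsilon=b_1/q\in(0,1],\qquad \rho=1+\varepsilon.
\]

We first bound the two tails of $D$, following~\cite{KS}. Let $T_k=\sum_{i\ge k}b_i$. By log-concavity, $T_k/b_k$ is nonincreasing as long as $b_k>0$. Hence $b_k\ge\varepsilon T_k$ for all $k$. It follows that $T_{k+1}\le(1-\varepsilon)T_k$, and so
\begin{equation}\label{eq:negative}
 \EE\max(-D,0)=\sum_{k\ge1}T_k\le q/\varepsilon.
\end{equation}
It also follows that $b_2\ge\varepsilon(q-b_1)=(1-\varepsilon)b_1$. Now \eqref{eq:KS} gives $a_2\le\rho a_1$, and log-concavity gives $a_k\le\rho^{k-1}a_1$. Since $a_1=\varepsilon q$, summation yields
\begin{equation}\label{eq:positive}
 \PP(D>j)\ge1-q\rho^j\qquad(j\ge0).
\end{equation}

Fix an integer $s\ge0$. By \eqref{eq:cap},
\[
 \PP(D>s)+\PP(D>s+1)+\PP(D>s+2)\ge3\,\PP(D>s)-3\varphi.
\]
We have $\EE\max(D,0)=\sum_{j\ge0}\PP(D>j)$. Keeping the terms with $j\le s+2$ and using \eqref{eq:negative} and \eqref{eq:positive}, we obtain
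\begin{align*}
 \Delta&\ge\sum_{j=0}^{s-1}(1-q\rho^j)+3(1-q\rho^s)-3\varphi-\frac q\varepsilon\\
 &=s+3-q\rho^s\Bigl(3+\frac1\varepsilon\Bigr)-3\varphi.
\end{align*}
As $q\le1/3$, it remains to find, for each $\varepsilon\in(0,1]$, an integer $s\ge0$ with
\begin{equation}\label{eq:choice}
 \psi_s(\varepsilon):=(1+\varepsilon)^s\Bigl(3+\frac1\varepsilon\Bigr)\le3s+4.8.
\end{equation}

Each $\psi_s$ is convex on $(0,\infty)$, being the sum of $1/\varepsilon$ and a polynomial with nonnegative coefficients. So on any interval it suffices to check \eqref{eq:choice} at the endpoints. The following table covers $1/6\le\varepsilon\le1$; values are rounded up.
\[
\begin{array}{c|c|cc|c}
 s&\text{range of }\varepsilon&\psi_s\text{ at left end}&\psi_s\text{ at right end}&3s+4.8\\\hline
 0&[5/9,\ 1]&4.80&4.00&4.8\\
 1&[0.38,\ 5/9]&7.78&7.47&7.8\\
 2&[0.28,\ 0.38]&10.77&10.73&10.8\\
 3&[0.21,\ 0.28]&13.76&13.79&13.8\\
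 4&[1/6,\ 0.21]&16.68&16.64&16.8
\end{array}
\]

For $\varepsilon\le1/6$, take the least $s$ for which $u:=\rho^s\ge2$. Then $2\le u\le7/3$. Comparing derivatives shows that $\ln(1+\varepsilon)\le5\varepsilon/(5+2\varepsilon)$ on $[0,1]$. Therefore
\[
 s=\frac{\ln u}{\ln\rho}\ge\Bigl(\frac1\varepsilon+\frac25\Bigr)\ln u.
\]
Since $3\ln u>u$ on $[2,7/3]$ and $1/\varepsilon\ge6$, we get
\[
 \psi_s(\varepsilon)-3s\le3u-\frac65\ln u-\frac{3\ln u-u}{\varepsilon}\le9u-19.2\ln u.
\]
The last function is convex. It is less than $4.70$ at $u=2$ and less than $4.74$ at $u=7/3$. This proves \eqref{eq:choice}.
\end{proof}

For $0\le\delta<1/e$, let $\alpha\in[0,1)$ be the solution of $\alpha e^{-\alpha}=\delta$, and put
\[
 \kappa(\delta)=(1-\alpha)^2/2.
\]
We record two estimates:
\begin{equation}\label{eq:kappa}
 \kappa(\delta)\ge\frac{1-e\delta}2,\qquad\text{and}\qquad \kappa(\delta)>0.0722\ \text{ if }\delta\le1/3.
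\end{equation}
For the first, put $t=1-\alpha$ and note that $e\delta=(1-t)e^t\ge1-t^2$. For the second, $0.62\,e^{-0.62}>1/3$ gives $\alpha<0.62$.

\begin{lemma}\label{lem:continuous}
If $q\le\delta<1/e$, then $\Delta\ge\kappa(\delta)/\varphi$ and $a_1\Delta\le1$.
\end{lemma}

\begin{proof}
Let $G$ be the distribution function of $V=Z_y-Z_x$. By \eqref{eq:density}, for every real $s$,
\begin{equation}\label{eq:tail}
 \int_s^\infty(1-G)\ge\frac{(1-G(s))^2}{2\varphi}.
\end{equation}
If $q=0$, then taking $s=0$ gives $\Delta\ge1/(2\varphi)\ge\kappa(\delta)/\varphi$.

If $q>0$, put $\varepsilon=g(0)/q>0$. The tangent to the concave function $\ln G$ at $0$ gives $G(s)\le qe^{\varepsilon s}$ for all real $s$. Let $s_0=\alpha/\varepsilon$, so that $G(s_0)\le qe^\alpha\le\alpha$. Using \eqref{eq:tail} at $s_0$, we obtain
\begin{align*}
 \Delta&=s_0-\int_{-\infty}^{s_0}G+\int_{s_0}^\infty(1-G)\\
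 &\ge\frac{\alpha-qe^\alpha}{\varepsilon}+\frac{(1-\alpha)^2}{2\varphi}
 \ge\frac{\kappa(\delta)}\varphi.
\end{align*}

For the second assertion we may assume $a_1>0$. The concave function $\ln(1-G)$ has right derivative $-a_1/(1-q)\le-a_1$ at $0$. Hence $1-G(s)\le e^{-a_1s}$ for $s\ge0$, and $\Delta\le\int_0^\infty(1-G)\le1/a_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:height}}\label{sec:height}

\begin{proof}
Suppose $n\ge12$ and $\delta(P)<1/3$, and put $H=\hgt(P)$. We show that $H>1+2n/15$.

List the elements so that $h(x_1)<\dots<h(x_n)$, and write $\varphi_i$ for $\varphi_{x_i}$. Repeatedly removing the minimal elements partitions $P$ into $H$ antichains. So \eqref{eq:antichain} gives
\begin{equation}\label{eq:total}
 \sum_{i=1}^n\varphi_i\le H.
\end{equation}

Choose $j\in\{2,\dots,n-1\}$ with $\varphi_j$ smallest. By \eqref{eq:order}, Lemma~\ref{lem:discrete} applies to every pair $x_i,x_{i+1}$. We use it in the form
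\[
 h(x_{i+1})-h(x_i)\ge
 \begin{cases}
 7/5-3\varphi_{i+1}&\text{if }i<j,\\
 7/5-3\varphi_i&\text{if }i\ge j.
 \end{cases}
\]
As $i$ runs from $1$ to $n-1$, each of $\varphi_2,\dots,\varphi_{n-1}$ appears once on the right, except that $\varphi_j$ appears twice. Since $\varphi_j$ is at most their average, \eqref{eq:total} yields
\begin{equation}\label{eq:interior}
 h(x_n)-h(x_1)\ge\frac75(n-1)-\lambda(H-\varphi_1-\varphi_n),
 \qquad\lambda:=\frac{3(n-1)}{n-2}.
\end{equation}

Next consider the two ends. Since $3\le\lambda\le6$, a convex combination of the bounds in \eqref{eq:mean} gives $\EE X\ge2+\lambda/3-\lambda\varphi$. By \eqref{eq:cap}, this applies to $X=f(x_1)$ and to $X=n+1-f(x_n)$. Thus
\[
 h(x_1)\ge2+\frac\lambda3-\lambda\varphi_1,\qquad
 n+1-h(x_n)\ge2+\frac\lambda3-\lambda\varphi_n.
\]
Adding these to \eqref{eq:interior} cancels $\varphi_1$ and $\varphi_n$, and leaves
\[
 n+1\ge\frac75(n-1)+4+\frac{2\lambda}3-\lambda H.
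\]
Therefore
\[
 H\ge\frac23+\frac{2(n+4)(n-2)}{15(n-1)}
 =1+\frac{2n}{15}+\Bigl(\frac1{15}-\frac2{3(n-1)}\Bigr).
\]
The term in parentheses is positive for $n\ge12$.
\end{proof}

\section{Neighbors in a random extension}\label{sec:neighbors}

The next lemma says that an extension is unlikely to move beyond the minimal elements of a filter until it has placed most of them, as measured by suitable weights.

\begin{lemma}\label{lem:filter}
Let $U$ and $F$ be nonempty filters of $P$, and put $B=\min(U)$. The probability that a uniform extension of $F$ begins with an element of $U\setminus B$ is at most
\[
 \sum_{b\in B\setminus F}r_U(b).
\]
\end{lemma}

\begin{proof}
Put $F'=F\cap U$. We may assume that $F'$ is nonempty, since otherwise the probability is zero. Every element of $\min(F)\cap U$ is minimal in $F'$, and so is every element of $B\cap F$. Apply \eqref{eq:monotone} first to $F'\subseteq F$ and then to $F'\subseteq U$. This gives
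\[
 \sum_{v\in\min(F)\cap(U\setminus B)}r_F(v)
 \le\sum_{v\in\min(F')\setminus B}r_{F'}(v)
 =1-\sum_{b\in B\cap F}r_{F'}(b)
 \le1-\sum_{b\in B\cap F}r_U(b).
\]
The result follows because $\sum_{b\in B}r_U(b)=1$.
\end{proof}

Applying Lemma~\ref{lem:filter} after each prefix of a random extension of $P$, and summing, gives
\[
 |U|-|B|\le\sum_{b\in B}r_U(b)\bigl(n-h(b)\bigr).
\]
This implies the dual of the ideal inequality conjectured by Kahn and proved, in a weighted form, by Haqi~\cite{Haq}. We shall instead apply the lemma once, to the prefix ending at a given element.

\begin{lemma}\label{lem:neighbors}
Suppose that $P$ has a least and a greatest element, that $z$ is neither of them, and that $\delta=\delta(P)<1/e$. Put
\[
 L=\{v:h(v)<h(z)\},\qquad U=\{v:h(v)>h(z)\}.
\]
Let $z^-$ and $z^+$ be the elements immediately before and after $z$ in the random extension. Then
\[
 \PP(z^-\in\max(L))+\PP(z^+\in\min(U))\ge1-2\delta+\varphi_z.
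\]
\end{lemma}

\begin{proof}
Average heights are distinct, so $P$ is the disjoint union of the ideal $L$, the element $z$, and the filter $U$. We first claim that
\begin{equation}\label{eq:identity}
 \PP(z^-\in L)+\PP(z^+\in U)=1+\varphi_z.
\end{equation}
If $z^+\in L$, then $z^+$ is incomparable to $z$. Exchanging $z$ and $z^+$ is a bijection from these extensions to those in which $z^-$ lies in $L$ and is incomparable to $z$. The other extensions with $z^-\in L$ are those in which $z^-<z$ in $P$. There are exactly $e(P-z)$ of them, since each arises from an extension of $P-z$ by inserting $z$ just after the last element below it. Hence $\PP(z^-\in L)=\PP(z^+\in L)+\varphi_z$, which is \eqref{eq:identity}.

Now condition on the set $F$ of elements that follow $z$. This is a nonempty filter, and the part of the extension after $z$ is a uniform extension of $F$. Put $B=\min(U)$. An element $b\in B$ lies outside $F$ exactly when $b\prec z$. Averaging Lemma~\ref{lem:filter} over $F$ and using \eqref{eq:order}, we obtain
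\[
 \PP(z^+\in U\setminus B)\le\sum_{b\in B}r_U(b)\,\PP(b\prec z)\le\delta.
\]
The same argument in the dual poset gives $\PP(z^-\in L\setminus\max(L))\le\delta$. Subtracting these two bounds from \eqref{eq:identity} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:flow}}\label{sec:flow}

\begin{proof}
We may assume that $\delta=\delta(P)<1/e$. Adjoin a new least element and a new greatest element to $P$; this changes neither $\delta$ nor $\varphi_z$. Put $\kappa=\kappa(\delta)$, and define $L,U,z^-,z^+$ as in Lemma~\ref{lem:neighbors}. We shall show that
\begin{equation}\label{eq:side}
 \PP(z^+\in\min(U))\le\sqrt{2\varphi_z/\kappa}.
\end{equation}

List $\min(U)$ as $v_1,\dots,v_N$ in increasing order of average height, and put $v_0=z$. Write
\[
 u_j=h(v_j)-h(z),\qquad \beta_j=\PP(z^+=v_j).
\]
By \eqref{eq:order}, Lemma~\ref{lem:continuous} applies to the pair $v_{j-1},v_j$ and gives
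\[
 u_j-u_{j-1}\ge\kappa/\varphi_{v_j}.
\]
For the pair $z,v_j$ we have $a_1=\beta_j$. So the same lemma and \eqref{eq:cap} give
\[
 \beta_j\le m(u_j),\qquad\text{where }m(u)=\min(\varphi_z,1/u).
\]
Since $m$ is nonincreasing,
\[
 \sum_{j=1}^N\frac{\beta_j^2}{\varphi_{v_j}}
 \le\frac1\kappa\sum_{j=1}^Nm(u_j)^2(u_j-u_{j-1})
 \le\frac1\kappa\int_0^\infty m(u)^2\,du=\frac{2\varphi_z}\kappa.
\]
The elements $v_1,\dots,v_N$ form an antichain. By Cauchy--Schwarz and \eqref{eq:antichain},
\[
 \Bigl(\sum_{j=1}^N\beta_j\Bigr)^2
 \le\Bigl(\sum_{j=1}^N\frac{\beta_j^2}{\varphi_{v_j}}\Bigr)\Bigl(\sum_{j=1}^N\varphi_{v_j}\Bigr)
 \le\frac{2\varphi_z}\kappa.
\]
This proves \eqref{eq:side}. By duality, the same bound holds for $\PP(z^-\in\max(L))$.

Lemma~\ref{lem:neighbors} now gives $1-2\delta\le2\sqrt{2\varphi_z/\kappa}$, that is,
\begin{equation}\label{eq:final}
 \varphi_z\ge\frac{\kappa(\delta)\,(1-2\delta)^2}8.
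\end{equation}
If $\delta<1/3$, then \eqref{eq:kappa} and \eqref{eq:final} give $\varphi_z>0.0722/72>1/1000$. This proves the second assertion. For any $\delta<1/e$, they give $\varphi_z\ge(1-e\delta)(1-2/e)^2/16$, and hence
\[
 \frac1e-\delta\le\frac{16}{e(1-2/e)^2}\,\varphi_z\le85\,\varphi_z.\qedhere
\]
\end{proof}

\textit{Remark.} Together with~\cite{Lin} and~\cite{Gup}, these results show that a counterexample to the 1/3--2/3 Conjecture would satisfy
\[
 3\le w(P)\le999,\qquad \hgt(P)>1+\frac{2n}{15},\qquad e(P)<1000\,e(P-x)\ \text{ for all }x\in P.
\]

\end{document}
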